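# Strong summability of Riesz means at the critical index: integrable functions and the endpoint exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge2$, the Riesz means of index $(d-1)/2$ of an arbitrary integrable function converge strongly, and even exponentially, almost everywhere. This follows from a weak type $(1,1)$ estimate for their BMO norm in the dilation parameter. For $1<p<2$ we prove strong summability at the critical index with the optimal exponent $q=p'$. No curvature hypothesis is needed. These results answer questions of Lu and of Kim and Seeger.

## 1. Introduction

Let $d\ge2$ and $a>0$. Let $\rho$ be homogeneous of degree one, and positive and smooth on $\mathbb R^d\setminus\{0\}$. On $\mathbb G=\mathbb R^d$ or $\mathbb T^d$, let $R_t^\lambda$ be the operator with Fourier multiplier
$$m_t(\xi)=\big(1-(\rho(\xi)/t)^a\big)_+^\lambda .$$
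These are the generalized Riesz means of [KS], whose distance function is our $\rho^a$. The Bochner–Riesz means correspond to $\rho(\xi)=|\xi|$ and $a=2$. The critical index is
$$\lambda(p)=d\Big(\frac1p-\frac12\Big)-\frac12 .$$
The means converge *$q$-strongly* at $x$ if $T^{-1}\int_0^T|R_t^\lambda f(x)-f(x)|^q\,dt\to0$ as $T\to\infty$.

### Previous results

In dimension one, Marcinkiewicz ($q=2$) and Zygmund ($q<\infty$) proved a.e. strong convergence of the Fourier series of every integrable function [Z, Ch. XIII]. Rodin [R] strengthened this to a BMO estimate and exponential summability.

For $d\ge2$, Stein [S] showed that the Bochner–Riesz means of index $\lambda(1)$ of an integrable function on $\mathbb T^d$ can diverge a.e. Lu [L] asked whether they converge strongly a.e. The best results known to me at the critical index are due to Kim and Seeger [KS]. They proved a.e. $q$-strong convergence of $R_t^{\lambda(p)}f$, with a weak type maximal inequality, in two cases:

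- $p=1$, $q<\infty$, and $f$ in the Hardy space $h^1(\mathbb T^d)$ or $H^1(\mathbb R^d)$;
- $1<p<2$, $q<p'$, and $f\in L^p$.

They showed that the second result fails for $q>p'$. For $f\in L^1$ they obtained a.e. strong convergence only along a subsequence $T_j\to\infty$. In [KS, §§9.1–9.2] they left open the case $f\in L^1$, a version of Rodin's BMO theorem (even for $f\in h^1$), and the endpoint $q=p'$.

### New results

We settle all three problems. For a function $G$ on $(0,\infty)$ and a bounded interval $J$, put $\operatorname{osc}_JG=\inf_{c\in\mathbb C}|J|^{-1}\int_J|G-c|$. Define
$$\mathcal N_1(G)=\sup_{T>0}\frac1T\int_0^T|G|+\sup_{J\subset(0,\infty)}\operatorname{osc}_JG,\qquad 
\mathcal N_p(G)=\sup_{T>0}\Big(\frac1T\int_0^T|G|^{p'}\Big)^{1/p'}\quad(1<p<2).$$

**Theorem 1.** *For all $f\in L^1(\mathbb G)$ and $\alpha>0$,*
$$\big|\{x:\mathcal N_1(t\mapsto R_t^{\lambda(1)}f(x))>\alpha\}\big|\le C\alpha^{-1}\|f\|_1 .$$
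*For almost every $x$ and every $A>0$,*
$$\lim_{T\to\infty}\frac1T\int_0^T\Big(\exp\big(A|R_t^{\lambda(1)}f(x)-f(x)|\big)-1\Big)\,dt=0 .$$
*In particular, the means converge $q$-strongly a.e. for every $q<\infty$.*

**Theorem 2.** *Let $1<p<2$. For all $f\in L^p(\mathbb G)$ and $\alpha>0$,*
$$\big|\{x:\mathcal N_p(t\mapsto R_t^{\lambda(p)}f(x))>\alpha\}\big|\le C\alpha^{-p}\|f\|_p^p ,$$
*and the means $R_t^{\lambda(p)}f$ converge $p'$-strongly a.e.*

Together with [KS, Theorem 1.2(iii)], this shows that a.e. $q$-strong convergence at the critical index holds for all $f\in L^p(\mathbb T^d)$ **if and only if** $q\le p'$. The hypothesis $d\ge2$ is necessary. For $d=1$ one has $\lambda(p)=-1/p'$, and Theorem 2 fails for $f(x)=e^{2\pi ix}$.

Stein's example shows that $\mathcal N_1$ cannot be replaced by the supremum norm. I do not claim that exponential growth is the fastest admissible in Theorem 1.

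### Method

We organize a Calderón–Zygmund decomposition by the ratio $2^s$ between the scale of the kernel and the scale of the bad cube, as in [C] and [KS]. We also split the surface $\{\rho=1\}$ according to the size of its curvature. This splitting, and the idea of Lemma 4, come from Tao's work on Fourier integral operators [T].

For $p=1$, we estimate the Fourier transform in $t$ on intervals of equal length. This adapts Gabisoniya's one-dimensional method [G] and Fefferman's BMO criterion (see [SS]).

For $p>1$, the decay in $s$ obtained in [KS] vanishes at $q=p'$. We recover it from Littlewood–Paley theory in $t$ and a weak decoupling inequality (compare [BD]), which we prove by counting.

### Conventions

From now on $1\le p<2$, $q=p'$ and $\lambda=\lambda(p)$. Thus
$$\lambda=\frac{d-1}2-\frac dq>-\frac12,\qquad \lambda+\frac1q>0. \tag{1}$$
The constants $C,c>0$ and all implicit constants depend only on $d,\rho,a,p$. We write $M$ for the Hardy–Littlewood maximal operator, and
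$$[f]_h=\sup\Big\{h^{-d}\int_Q|f|:\ Q\text{ an axis-parallel cube of side }h\Big\}.$$

## 2. Reduction to a model sum

Let $I=[1,4]$. If $p>1$, let $X=L^q(I)$. If $p=1$, let
$$\|G\|_X=\|G\|_{L^1(I)}+\sup_{J\subset I}\operatorname{osc}_JG.$$
In both cases $\|G\|_X\lesssim\|G\|_{L^q(I)}$.

An interval $[t_0,t_1]\subset(0,\infty)$ either lies in some $2^kI$ or has length at least $t_1/2$. Hence $\mathcal N_p(G)\lesssim\sup_k\|G(2^k\cdot)\|_X$, and both maximal inequalities follow from
$$\Big\|\sup_{k\in\mathbb Z}\big\|t\mapsto R^\lambda_{2^kt}f\big\|_X\Big\|_{L^{p,\infty}(\mathbb G)}\lesssim\|f\|_p. \tag{2}$$

### 2.1. Transference and convergence

Assume (2) on $\mathbb R^d$. Let $f$ be a trigonometric polynomial. Choose a Schwartz function $\theta$ with $|\theta|\ge1$ on $[0,1]^d$ and $\hat\theta$ compactly supported. For $N\in\mathbb N$ put $f_N=\theta(\cdot/N)f$. Then
$$R_t^\lambda f_N(x)-\theta(x/N)R_t^\lambda f(x)=\sum_\ell\hat f(\ell)e^{2\pi i\ell\cdot x}\int\big[m_t(\ell+\xi/N)-m_t(\ell)\big]\hat\theta(\xi)e^{2\pi ix\cdot\xi/N}d\xi .$$
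Since $\lambda+1/q>0$, the map $\xi\mapsto(t\mapsto m_t(\xi))$ is continuous into $L^q(2^kI)$. So the difference tends to zero in $L^q(2^kI)$, uniformly in $x$.

For $k$ restricted to a finite set and $N$ large, it follows that
$$N^d\big|\{x\in\mathbb T^d:\max_k\|R^\lambda_{2^k\cdot}f(x)\|_X>2\alpha\}\big|\lesssim\alpha^{-p}\|f_N\|_{L^p(\mathbb R^d)}^p\lesssim N^d\alpha^{-p}\|f\|_{L^p(\mathbb T^d)}^p .$$
Density and monotone convergence give (2) on $\mathbb T^d$.

For the convergence statements, let $\|G\|_T$ be the norm of $L^q((0,T),dt/T)$ if $p>1$. If $p=1$, let
$$\|G\|_T=\inf\Big\{\gamma>0:\frac1T\int_0^T(e^{|G|/\gamma}-1)\le1\Big\}.$$
Then $\sup_T\|G\|_T\lesssim\mathcal N_p(G)$, by the John–Nirenberg inequality when $p=1$.

Let $f_0$ be a trigonometric polynomial, or a Schwartz function with compact spectrum. Then $R_t^\lambda f_0(x)-f_0(x)$ lies in every $L^q(0,T)$ and tends to $0$ as $t\to\infty$. Therefore
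$$\limsup_{T\to\infty}\|R^\lambda_\cdot f(x)-f(x)\|_T\lesssim\mathcal N_p\big(R^\lambda_\cdot(f-f_0)(x)\big)+|f(x)-f_0(x)| .$$
By (2) and density, the left side vanishes a.e. For $p=1$, convexity gives $T^{-1}\int_0^T(e^{A|G|}-1)\le A\|G\|_T$ whenever $A\|G\|_T\le1$.

So it remains only to prove (2) on $\mathbb R^d$.

### 2.2. The model sum

Choose $\chi_0\in C_c^\infty((1/2,2))$ equal to $1$ near $1$. By dyadic decomposition near the origin, the kernel of the multiplier $(1-\chi_0(\rho))m_1$ is $O((1+|x|)^{-d-a})$. Its dilates therefore contribute $O(Mf)$.

The remaining multiplier is $(t-\rho(\xi))_+^\lambda A(\xi,t)$ with $A$ smooth. Cut $A$ off to $t\in(1/2,5)$ and expand it in a Fourier series:
$$A(\xi,t)=\sum_{\nu\in\mathbb Z}e^{i\nu t}\eta_\nu(\xi),\qquad t\in I .$$
The $\eta_\nu$ are supported in $\{1/4\le\rho\le10\}$, and all their $C^N$ norms decay rapidly in $\nu$. Multiplication by $e^{i\nu t}$ has norm $O(1+|\nu|)$ on $X$. We can sum weak type bounds over $\nu$ by using the thresholds $c\alpha(1+|\nu|)^{-2}$.

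After a finite conic partition of unity and rotations, it thus suffices to treat $(t-\rho(\xi))_+^\lambda\eta(\xi)$, where
$$\operatorname{supp}\eta\subset\{\xi=(\xi',\xi_d):1/4\le\rho(\xi)\le10,\ |\xi'|\le\xi_d\},\qquad\|\eta\|_{C^{N_0}}\le1 .$$
Here $N_0$ is a large fixed integer.

Fix an even $\phi\in C_c^\infty((-2,2))$ which equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Define $\psi$ by $\hat\psi(r)=(\phi(r)-\phi(2r))\widehat{u_+^\lambda}(r)$. It is a Schwartz function with spectrum in
$$\Lambda=\{r:1/2\le|r|\le2\}.$$
By homogeneity,
$$u_+^\lambda=\psi_0(u)+\sum_{j\ge1}2^{-j\lambda}\psi(2^ju)$$
with $\psi_0$ smooth. The term $\psi_0$ again contributes $O(Mf)$.

For a bounded function $\zeta$ on $\mathbb R^{d-1}$ and all $t\in\mathbb R$, set
$$T_j^k[\zeta]f(x,t)=\int\psi\big(2^j(t-\rho(2^{-k}\xi))\big)\,\eta(2^{-k}\xi)\,\zeta(\xi'/\xi_d)\,\hat f(\xi)e^{2\pi ix\cdot\xi}d\xi ,$$
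and write $T_j^k=T_j^k[1]$. Only the values of $\zeta(u)$ for $|u|\le1$ matter.

Since $\lambda>-1/p$, the Hölder and Hausdorff–Young inequalities show that $\sum_j2^{-j\lambda}T_j^kf$ converges uniformly in $(x,t)$, with bound $C_k\|f\|_p$. By density and Fatou's lemma, (2) follows from the next statement.

**Proposition 3.** *If $f$ is a finite linear combination of indicators of dyadic cubes, then, uniformly in $j_{\max}$,*
$$\Big\|\sup_k\Big\|\sum_{1\le j\le j_{\max}}2^{-j\lambda}T_j^kf\Big\|_X\Big\|_{L^{p,\infty}}\lesssim\|f\|_p .$$

We suppress the restriction $j\le j_{\max}$ from the notation.

### 2.3. Basic formulas

Define
$$w_j[\zeta](y,r)=2^{j(d+1)/2}\int e^{2\pi i2^j(y\cdot\xi-r\rho(\xi))}\eta(\xi)\zeta(\xi'/\xi_d)\,d\xi,\qquad\Omega_j[\zeta](y)=\int_\Lambda|w_j[\zeta](y,r)|\,dr .$$
Fourier inversion for $\psi$ gives
$$2^{-j(d-1)/2}T_j^k[\zeta]f(x,t)=\int_\Lambda\hat\psi(r)e^{2\pi i2^jrt}\int w_j[\zeta](y,r)f(x-2^{j-k}y)\,dy\,dr. \tag{3}$$
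In particular, $T_j^k[\zeta]f(x,\cdot)$ has spectrum in $2^j\Lambda$. Plancherel's theorem gives
$$\|T_j^k[\zeta]f\|_{L^2(\mathbb R^{d+1})}^2=2^{-j}\|\psi\|_2^2\int|\eta(2^{-k}\xi)\zeta(\xi'/\xi_d)\hat f(\xi)|^2d\xi. \tag{4}$$

Let $C_0=1+4\sup|\nabla\rho|$, and suppose that $|\partial^\beta\zeta|\lesssim_\beta2^{j|\beta|/2}$. For $|y|\ge C_0$, each integration by parts in $\xi$ gains $2^{-j/2}|y|^{-1}$. Hence
$$|w_j[\zeta](y,r)|+|\nabla_yw_j[\zeta](y,r)|\lesssim(2^j|y|)^{-d-1}\qquad(|y|\ge C_0,\ r\in\Lambda). \tag{5}$$

## 3. Kernel estimates

Let $F(u)=\rho(u,1)$, $K=\det F''$, and $K_0=1+\sup_{|u|\le3}|K(u)|$. For $l\ge0$ put
$$\zeta_l^\flat=\phi(2^lK/K_0),\qquad\zeta_l=\zeta_l^\flat-\zeta_{l+1}^\flat .$$
These functions take values in $[0,1]$, and $|K|\approx2^{-l}$ on the support of $\zeta_l$. On $\{|u|\le3\}$ their derivatives of order $m$ are $O(2^{lm})$, and
$$1=\zeta_L^\flat+\sum_{0\le l<L}\zeta_l .$$

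**Lemma 4.** $\ \|\Omega_j[\zeta^\flat_{\lceil j/20\rceil}]\|_1\lesssim2^{-cj}$.

*Proof.* Put $R=2^j$, $A=R^{1/(40(d-1))}$ and $\zeta=\zeta^\flat_{\lceil j/20\rceil}$. On the support of $\zeta$, the matrix $F''$ has an eigenvalue of size $O(A^{-2})$.

Take a smooth partition of unity on $\{|u|\le1\}$ adapted to balls of radius $AR^{-1/2}$. For each ball meeting $\operatorname{supp}\zeta$ there is a unit vector $e$ such that
$$|F''(u)e|\lesssim A^{-2}+AR^{-1/2}\lesssim A^{-2}$$
throughout the ball. Subdivide the ball smoothly at scale $R^{-1/2}$ in the $d-2$ directions orthogonal to $e$. Altogether we get $O(R^{(d-1)/2}/A)$ cutoffs $\tilde\chi$.

Fix one of them and a point $u_0$ in its support. Let $D$ act as $AR^{-1/2}$ on $e$ and as $R^{-1/2}$ on $e^\perp$. Write $u=u_0+Dz$, so that $|z|\lesssim1$ on the support. Consider
$$E(z)=R\big(F(u_0+Dz)-F(u_0)-\nabla F(u_0)\cdot Dz\big).$$
Its second derivatives are bounded by the choice of $e$. Its derivatives of order $m\ge3$ are $O(R(AR^{-1/2})^m)=O(1)$. The function $\zeta\tilde\chi$ also has bounded $z$-derivatives.

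Now $\xi=\sigma(u_0+Dz,1)$ is an invertible linear function of $(\sigma z,\sigma)$, and $R\rho(\xi)$ equals a linear function plus $\sigma E(z)$. Thus, in the variables $(\sigma z,\sigma)$ and for $r\in\Lambda$, the multiplier $e^{-2\pi iRr\rho}\eta\zeta\tilde\chi$ is a character times a function with bounded support and bounded $C^{d+1}$ norm. So its inverse Fourier transform has $L^1$ norm $O(1)$.

Each cutoff therefore contributes $O(R^{(d+1)/2-d})$ to $\|w_j[\zeta](\cdot,r)\|_1$. The total is $O(1/A)$. ∎

Let $\delta_l=c_04^{-l}$, where $c_0>0$ is a sufficiently small constant depending on $\rho$ and $d$. Fix a smooth $\chi\ge0$, supported in the unit ball, with $\sum_{\nu\in\mathbb Z^{d-1}}\chi(u-\nu/d)=1$.

For $0<\delta\le\delta_l$, the *$(l,\delta)$-pieces* are those functions $\zeta_l(u)\chi(u/\delta-\nu/d)$ which do not vanish identically on $\{|u|\le1\}$. There are $O(\delta^{1-d})$ of them. Each is supported within distance $\delta$ of its *centre* $\delta\nu/d$, where $|K|\approx2^{-l}$.

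**Lemma 5.** *Let $\zeta$ be an $(l,\delta)$-piece and $\kappa=2^{-l}$.*

*(a) The function $\sup_{2^j\ge\delta^{-8}}\Omega_j[\zeta]$ has $L^\infty$ norm $O(\kappa^{-1/2})$ and $L^1$ norm $O(\kappa^{1/2}\delta^{d-1})$.*

*(b) If $2^j\ge\delta^{-8}$, $2^{-j}\le h\le\delta^2$, and $J$ is an interval with $|J|\ge h$, then*
$$\int_{J\cap\Lambda}\int|w_j[\zeta](y,r)||f(y)|\,dy\,dr\lesssim\kappa^{1/2}\delta^{d-1}\min(1,|J|)\,[f]_h .$$

*Proof.* Let $u_0$ be the centre of $\zeta$. Put
$$B=\overline B(u_0,2\delta),\qquad H=F''(u_0),\qquad V=\{\nabla\rho(u,1):u\in B\}.$$

**Step 1: geometry.** We have $|\det H|\approx\kappa$, and the eigenvalues of $H$ have moduli between $c\kappa$ and $C$. Since $\delta\le c_0\kappa^2$, the derivative of $H^{-1}\nabla F$ is within $1/2$ of the identity on $B$. This has three consequences:

- (i) $|\nabla F(u)-\nabla F(v)|\gtrsim\kappa|u-v|$ on $B$.
- (ii) $\nabla F(B)\subset\nabla F(u_0)+H\overline B(0,3\delta)$.
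- (iii) $\nabla F(B)$ contains the $c\kappa\delta$-neighbourhood of $\nabla F(\operatorname{supp}\zeta)$.

For $u,v\in B$ and $r,r'\in\Lambda$, let $\Delta=(\Delta',\Delta_d)=r\nabla\rho(u,1)-r'\nabla\rho(v,1)$. Euler's identity gives
$$\nabla\rho(v,1)\cdot(u,1)=F(v)+\nabla F(v)\cdot(u-v)=F(u)+O(|u-v|^2).$$
By (i), $\kappa|u-v|\lesssim|\Delta'|+|r-r'|$. Also $|u-v|\le4c_0\kappa$. Hence
$$\Delta\cdot(u,1)=(r-r')F(u)+O\big(c_0(|\Delta'|+|r-r'|)\big).$$
Since $F\approx1$ and $c_0$ is small, we conclude that
$$\operatorname{dist}(rV,r'V)\gtrsim|r-r'|\qquad(r,r'\in\Lambda). \tag{6}$$

Taking $r=r'$ gives $|\Delta_d|\lesssim|\Delta'|$. So $V$ is a Lipschitz graph over a subset of the ellipsoid in (ii). That ellipsoid has volume $\approx\kappa\delta^{d-1}$ and semi-axes $\gtrsim\kappa\delta\ge\delta^2$. Therefore
$$\text{for }h\le\delta^2,\ V\text{ is covered by }O\big(\kappa(\delta/h)^{d-1}\big)\text{ balls of radius }h. \tag{7}$$

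**Step 2: stationary phase.** Let $R=2^j\ge\delta^{-8}$ and $r\in\Lambda$. We claim that
$$|w_j[\zeta](y,r)|\lesssim\kappa^{-1/2}R\big(1+R\operatorname{dist}(y,rV)\big)^{-d-3}+R^{-d}(1+|y|)^{-d-1}. \tag{8}$$
By (5) we may assume $|y|\le C_0$. Put $\varphi(u)=u\cdot y'/r-F(u)$. Substituting $\xi=\sigma(u,1)$, where $\sigma\approx1$, gives
$$w_j[\zeta](y,r)=R^{(d+1)/2}\int e^{2\pi iR\sigma y_d}\int e^{2\pi iR\sigma r\varphi(u)}\sigma^{d-1}\eta(\sigma u,\sigma)\zeta(u)\,du\,d\sigma .$$

Suppose first that $\varphi$ has no critical point in $B$. By (iii), $|\nabla\varphi|\gtrsim\delta^2$ on $\operatorname{supp}\zeta$. Each integration by parts in $u$ gains $O(R^{-1}\delta^{-4})=O(R^{-1/2})$, and (8) follows.

Otherwise let $u_*\in B$ be the critical point. With $|H|=(H^2)^{1/2}$, substitute
$$u=u_*+\delta|H|^{-1/2}z,\qquad\Phi(z)=\delta^{-2}(\varphi(u)-\varphi(u_*)).$$
The amplitude is supported in a fixed ball $|z|\le C$. Its $z$-derivatives of order $m$, and their $\sigma$-derivatives, are $O(\kappa^{-m/2})$.

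On $|z|\le2C$ we have $\Phi''=-H|H|^{-1}+O(\delta\kappa^{-3/2})$, which is within $1/2$ of a fixed orthogonal matrix. Thus $|\nabla\Phi(z)|\ge|z|/2$. The derivatives of $\Phi$ of order $m\ge3$ are $O(\delta^{m-2}\kappa^{-m/2})=O(1)$.

So the stationary phase expansion [H, Theorem 7.7.5] applies with uniform constants, with large parameter $\tau=2\pi R\sigma|r|\delta^2$. Its $m$-th term is $\tau^{-(d-1)/2-m}$ times a bounded linear combination of derivatives of the amplitude at $z=0$, of order at most $2m$. The remainder after $m$ terms is $O(\tau^{-m})$ times the $C^{2m}$ norm of the amplitude.

We have $\tau\kappa\gtrsim R^{1/2}$, and the Jacobian of the substitution is $\approx\delta^{d-1}\kappa^{-1/2}\le1$. Taking $3d+1$ terms, the $u$-integral equals
$$\kappa^{-1/2}R^{-(d-1)/2}e^{2\pi iR\sigma r\varphi(u_*)}\mathfrak a(\sigma)+O(R^{-(3d+1)/2}),$$
where $\mathfrak a$ is supported in $\sigma\approx1$ and bounded in $C^{d+3}$.

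Integration by parts in $\sigma$ gives the main term the factor $(1+R|y_d+r\varphi(u_*)|)^{-d-3}$. Finally, $y'=r\nabla F(u_*)$, so Euler's identity gives $\varphi(u_*)=-\partial_d\rho(u_*,1)$. Hence
$$|y_d+r\varphi(u_*)|=|y-r\nabla\rho(u_*,1)|\ge\operatorname{dist}(y,rV).$$
This proves (8).

**Step 3: integration in $r$.** By (6), the set $\{r\in\Lambda:\operatorname{dist}(y,rV)\le\gamma\}$ has diameter $O(\gamma)$ for every $\gamma>0$. Hence
$$\int_\Lambda R\big(1+R\operatorname{dist}(y,rV)\big)^{-2}dr\lesssim1 .$$
This gives the $L^\infty$ bound in (a).

Next let $R^{-1}\le h\le\delta^2$, let $|J|=h$, and fix $r_J\in J\cap\Lambda$. For $r\in J\cap\Lambda$ we have $1+h^{-1}\operatorname{dist}(y,r_JV)\lesssim1+R\operatorname{dist}(y,rV)$. By (7) and (8),
$$\int_{J\cap\Lambda}|w_j[\zeta](y,r)|\,dr\lesssim\kappa^{-1/2}\sum_m\big(1+|y-y_m|/h\big)^{-d-1}+h\delta^d(1+|y|)^{-d-1},$$
for $O(\kappa(\delta/h)^{d-1})$ points $y_m$ that do not depend on $j$.

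The right side has integral $O(h\kappa^{1/2}\delta^{d-1})$. Its integral against $|f|$ is $O(h\kappa^{1/2}\delta^{d-1}[f]_h)$. For (a), take $h=\delta^2$ and cover $\Lambda$ by $O(1/h)$ such intervals. For (b), cover the given set $J\cap\Lambda$ by $O(\min(1,|J|)/h)$ of them. ∎

Put $\Xi_l=\sup_{2^j\ge\delta_l^{-8}}\Omega_j[\zeta_l]$. Summing Lemma 5 over the $(l,\delta_l)$-pieces gives
$$\|\Xi_l\|_1\lesssim2^{-l/2},\qquad\|\Xi_l\|_\infty\lesssim2^{2dl}. \tag{9}$$
For $2^j\ge\delta_l^{-8}$, $2^{-j}\le h\le\delta_l^2$ and $|J|\ge h$, it also gives
$$\int_{J\cap\Lambda}\int|w_j[\zeta_l](y,r)||f(y)|\,dy\,dr\lesssim2^{-l/2}\min(1,|J|)[f]_h. \tag{10}$$

## 4. The part with small curvature

Fix $j_0$ with $2^{j_0/5}\ge c_0^{-8}$. Then $j\ge j_0$ and $l<j/20$ imply $2^j\ge\delta_l^{-8}$.

For interpolation we use
$$\lambda_z=\frac{d-1}2-\frac{dz}2,\qquad0\le\operatorname{Re}z\le1 .$$
Its real part is $(d-1)/2$ on the left boundary and $-1/2$ on the right boundary. By (1), $\lambda_{2/q}=\lambda$.

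**Proposition 6.** *Let $L\ge0$ be an integer, and let $\mathcal J$ be a finite set of integers $j\ge\max(j_0,20L)$. Then*
$$\Big\|\sup_k\Big\|\sum_{j\in\mathcal J}2^{-j\lambda}T_j^k[\zeta_L^\flat]f_{j-k}\Big\|_{L^q(\mathbb R)}\Big\|_p\lesssim2^{-cL}\Big(\sum_{n\in\mathbb Z}\|f_n\|_p^p\Big)^{1/p}.$$

*Proof.* Replace $\lambda$ by $\lambda_z$, and view the sum as a function of $(x,k,t)$.

For $j\in\mathcal J$ we have $\zeta_L^\flat=\sum_{L\le l<j/20}\zeta_l+\zeta^\flat_{\lceil j/20\rceil}$. Hence
$$\sup_{j\in\mathcal J}\Omega_j[\zeta_L^\flat]\le\Omega:=\sum_{l\ge L}\Xi_l+\sum_{j\in\mathcal J}\Omega_j[\zeta^\flat_{\lceil j/20\rceil}].$$
By (9) and Lemma 4, $\|\Omega\|_1\lesssim2^{-cL}$.

For $\operatorname{Re}z=0$, formula (3) bounds the sum, uniformly in $k$ and $t$, by
$$C\sum_n\int\Omega(y)|f_n(x-2^ny)|\,dy.$$
So the operator maps $\ell^1(L^1)$ to $L^1_x(L^\infty_{k,t})$ with norm $O(2^{-cL})$.

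For $\operatorname{Re}z=1$, the summands are almost orthogonal in $t$, since their spectra lie in $2^j\Lambda$. By (4), the squared $L^2_{x,k,t}$ norm is
$$\lesssim\sum_{k,n}\int|\eta(2^{-k}\xi)\hat f_n(\xi)|^2d\xi\lesssim\sum_n\|f_n\|_2^2 .$$

Analytic interpolation in mixed norm spaces, at $z=2/q$, gives the bound $O(2^{-cL(1-2/q)})$ from $\ell^p(L^p)$ to $L^p_x(L^q_{k,t})$. Since $q>2$, this proves the claim. ∎

## 5. A gain at the endpoint exponent

In this section $1<p<2$. Fix $l$ and $0<\delta\le\delta_l$, and put $\kappa=2^{-l}$ and $N=\delta^{1-d}$. Let $\zeta^\nu$ be the $(l,\delta)$-pieces, with centres $u_\nu$. The points
$$\omega_\nu=(u_\nu,1)/F(u_\nu)\in\Sigma:=\{\rho=1\}$$
are $c\delta$-separated.

**Lemma 7.** *Let $C_1$ be fixed. If each $G_\nu\in L^q(\mathbb R^d)$ has spectrum in $B(\omega_\nu,C_1\delta)$, then*
$$\Big\|\sum_\nu G_\nu\Big\|_q\lesssim_{C_1}2^{Cl}\delta^cN^{1-2/q}\Big(\sum_\nu\|G_\nu\|_q^q\Big)^{1/q}.$$

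*Proof.* The Gaussian curvature of $\Sigma$ at $\omega=(u,1)/F(u)$ has modulus $\approx|K(u)|$. Indeed, $\rho''(\omega)$ annihilates $\omega$. Its restriction to $\{\xi_d=0\}$ is $F(u)F''(u)$, and its restriction to $T_\omega\Sigma$ is $\pm|\nabla\rho(\omega)|$ times the second fundamental form. Both hyperplanes are uniformly transversal to $\omega$.

At the cost of a factor $O(2^{Cl})$, we may assume that all $u_\nu$ lie within $\delta_l$ of one of them. Represent $\Sigma$ as a graph over the corresponding tangent plane. Then $\omega_\nu=(y_\nu,\gamma(y_\nu))$ with $|y_\nu|\lesssim\delta_l$. The function $\gamma$ has bounded derivatives, and $|\gamma''(0)v|\gtrsim\kappa|v|$ for all $v$.

For fixed $\nu_1$, we count the triples $(\nu_2,\nu_3,\nu_4)$ with
$$|\omega_{\nu_1}+\omega_{\nu_2}-\omega_{\nu_3}-\omega_{\nu_4}|\le8C_1\delta. \tag{11}$$
Given $\nu_2$ and $\nu_3$, there are $O(1)$ choices of $\nu_4$. Put $v=y_{\nu_1}-y_{\nu_3}$.

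The number of $\nu_3$ with $|v|\le\delta^{1/2}$ is $O(N^{1/2})$. This is $O(N\delta^{1/2})$ because $d\ge2$.

Suppose instead that $|v|>\delta^{1/2}$. Condition (11) forces $\Gamma(y):=\gamma(y+v)-\gamma(y)$ to lie in a fixed interval of length $O(\delta)$ for all $y\in B(y_{\nu_2},c\delta)$. On $|y|\lesssim\delta_l$ we have
$$\nabla\Gamma=\gamma''(0)v+O(\delta_l|v|).$$
As $c_0$ is small, the derivative of $\Gamma$ in one fixed direction is $\gtrsim\kappa\delta^{1/2}$. So these disjoint balls have total measure $O(\kappa^{-1}\delta^{1/2})$, and there are $O(\kappa^{-1}\delta^{1/2}N)$ choices of $\nu_2$.

Thus (11) has $O(\kappa^{-1}\delta^{1/2}N^2)$ solutions for each $\nu_1$. By symmetry, the same holds when any other index is fixed.

Let $P_\nu$ be the Fourier multiplier operator given by a smooth bump which equals $1$ on $B(\omega_\nu,C_1\delta)$ and is supported in the double ball. Consider the map $(G_\nu)\mapsto\sum_\nu P_\nu G_\nu$ from $\ell^r(L^r)$ to $L^r$, on arbitrary sequences. Its norm is $O(1)$ for $r=2$ and $O(N)$ for $r=\infty$.

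For $r=4$, expand the fourth power. Only quadruples satisfying (11) contribute, and each contributes $O(\sum_{m=1}^4\|G_{\nu_m}\|_4^4)$. So the norm is $O((\kappa^{-1}\delta^{1/2})^{1/4}N^{1/2})$.

Interpolating between $r=4$ and $r=2$, or between $r=4$ and $r=\infty$, finishes the proof. ∎

**Proposition 8.** *Let $\mathcal J$ be a finite set of integers $j$ with $2^j\ge\delta^{-8}$, and put*
$$Uf(x)=\Big(\sum_{j\in\mathcal J}\big\|2^{-j\lambda}T_j^j[\zeta_l]f(x,\cdot)\big\|_{L^q(\mathbb R)}^q\Big)^{1/q}.$$
*If $f$ is a compactly supported step function with $[\,|f|^p]_{\delta^2}\lesssim1$, then*
$$\|Uf\|_2^2\lesssim2^{Cl}\delta^c\|f\|_p^p .$$

*Proof.* First suppose that $f$ is supported in a unit cube, so that $\|f\|_p\lesssim1$. We prove
$$\|Uf\|_q\lesssim2^{Cl}\|f\|_p\qquad\text{and}\qquad\|Uf\|_q\lesssim2^{Cl}\delta^c. \tag{12}$$

The first bound follows by analytic interpolation. For $\operatorname{Re}z=0$, (3) and (9) give an $L^1\to L^\infty_{x,j,t}$ bound $O(2^{2dl})$. For $\operatorname{Re}z=1$, (4) gives an $L^2\to L^2_{x,j,t}$ bound $O(1)$.

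For the second bound, put
$$f_z=|f|^{p(1-z/2)}\operatorname{sgn}f,\qquad G^z_{j,\nu}=2^{-j\lambda_z}T_j^j[\zeta^\nu]f_z .$$
For $\operatorname{Re}z=0$, formula (3) and Lemma 5(b) with $h=\delta^2$ give $|G^z_{j,\nu}|\lesssim N^{-1}$. For $\operatorname{Re}z=1$, (4) gives $\sum_{j,\nu}\|G_{j,\nu}^z\|_2^2\lesssim\|f\|_p^p\lesssim1$.

Note that $f_{2/q}=f$. By the three lines theorem, the functions $G_{j,\nu}=G_{j,\nu}^{2/q}$ satisfy
$$\Big(\sum_{j,\nu}\|G_{j,\nu}\|_{L^q(\mathbb R^{d+1})}^q\Big)^{1/q}\lesssim N^{-(1-2/q)}. \tag{13}$$

Write $G_{j,\nu}=G'_{j,\nu}+E_{j,\nu}$, where in $G'_{j,\nu}$ the multiplier is restricted to $|t-\rho(2^{-j}\xi)|\le\delta$. Since $2^j\delta\ge2^{j/2}$, the multiplier of $E_{j,\nu}$ is $O(2^{-jm}(1+|t|)^{-1})$ for every $m$. It is supported in $|\xi|\lesssim2^j$, and $\|\hat f\|_\infty\lesssim1$. The Hausdorff–Young inequality gives
$$\sum_{j,\nu}\|E_{j,\nu}\|_{L^q(\mathbb R^{d+1})}\lesssim\delta^d .$$
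In particular, (13) also holds for $G'_{j,\nu}$.

The function $G'_{j,\nu}(\cdot,t)$ vanishes unless $t\approx1$, and its spectrum lies in $2^jt\cdot B(\omega_\nu,C_1\delta)$. Apply Lemma 7, after a dilation, for each $j$ and $t$. The powers of $N$ cancel against (13), and the second bound in (12) follows.

For general $f$, write $f=\sum_Pf_P$ with $f_P=f1_P$, where $P$ runs over the unit lattice cubes. Let $P^*$ be the $C_0$-neighbourhood of $P$. Hölder's inequality and (12) give
$$\|Uf_P\|_{L^2(P^*)}^2\lesssim\|Uf_P\|_q^{p}\,\|Uf_P\|_q^{2-p}\lesssim2^{2Cl}\delta^{c(2-p)}\|f_P\|_p^p .$$
The sets $P^*$ have bounded overlap, so these contributions sum as required.

For $x\notin P^*$, use (3), (5) and the Hausdorff–Young inequality in $r$. We get
$$Uf_P(x)\lesssim\sum_{j\in\mathcal J}2^{jd/2}\big(2^j\operatorname{dist}(x,P)\big)^{-d-1}\|f_P\|_1\lesssim\delta\operatorname{dist}(x,P)^{-d-1}\|f_P\|_p .$$
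By Cauchy–Schwarz, the sum of these tails has squared $L^2$ norm $O(\delta^2\sum_P\|f_P\|_p^2)$. This is $O(\delta^2\|f\|_p^p)$, because $\|f_P\|_p\lesssim1$. ∎

## 6. Proof of Proposition 3

By homogeneity, it suffices to show that the maximal function exceeds a large constant only on a set of measure $O(\|f\|_p^p)$.

Let $Q$ run over the maximal dyadic cubes on which the mean of $|f|^p$ exceeds $1$. There are finitely many, and $\sum|Q|\le\|f\|_p^p$. Write $\ell(Q)$ for the side length, and put
$$b_Q=\Big(f-\frac1{|Q|}\int_Qf\Big)1_Q,\qquad B_m=\sum_{\ell(Q)=2^m}b_Q,\qquad b=\sum_mB_m,\qquad g=f-b .$$
Then $|g|\lesssim1$ and $\int|b_Q|^p\lesssim|Q|$. Consequently
$$\|g\|_2^2+\sum_m\|B_m\|_p^p\lesssim\|f\|_p^p,\qquad\Big[\sum_{2^m\le h}|B_m|^p\Big]_h\lesssim1\quad(h>0). \tag{14}$$

### 6.1. Reduction to the curved terms

**The good function.** Bernstein's inequality in $t$ and (4) give
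$$\Big\|\sup_k\|T_j^kg\|_{L^q(\mathbb R)}\Big\|_2\lesssim2^{j(1/2-1/q)}\Big(\sum_k\|T_j^kg\|_{L^2(\mathbb R^{d+1})}^2\Big)^{1/2}\lesssim2^{-j/q}\|g\|_2 .$$
Since $\lambda+1/q>0$, we can sum in $j$ and apply Chebyshev's inequality.

The contribution of $b$ is
$$\sum_{s\in\mathbb Z}\sum_{j\ge1}2^{-j\lambda}T_j^kB_{j-k-s}.$$
Let $s_0$ be a large constant, fixed below. By (1), $2^{-j\lambda}\le2^{jd/2}2^{-j(d-1)/2}$.

**The terms with $s\le s_0$.** Remove the $C_02^{s_0}\ell(Q)$-neighbourhoods of all the cubes $Q$. Their total measure is $O(\|f\|_p^p)$. For the remaining $x$, only $|y|\ge C_0$ contributes in (3). By (5), these terms sum to
$$O\Big(\sum_j2^{jd/2-j(d+1)}Mb(x)\Big)=O(Mb(x)),$$
uniformly in $k$ and $t$. This suffices, since $M$ is of weak type $(p,p)$.

**The terms with $s>s_0$ and $j\le s/(4d)$.** The trivial bound and (5) give
$$|\nabla_yw_j[1](y,r)|\lesssim2^{j(d+3)/2}(1+|y|)^{-d-1}.$$
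The function $y\mapsto B_{j-k-s}(x-2^{j-k}y)$ lives on disjoint cubes of side $2^{-s}$. On each cube it has mean zero and bounded mean modulus. Hence
$$|2^{-j\lambda}T_j^kB_{j-k-s}|\lesssim2^{j(d+3/2)-s}\le2^{2dj-s}.$$
These terms sum to $O(\sum_{s>0}2^{-s/2})=O(1)$ pointwise.

**The remaining terms.** Call $(j,s)$ *admissible* if $s>s_0$ and $j>s/(4d)$. Let $0<\varepsilon\le1/(100d)$ be a constant to be chosen, and put $\delta(s)=2^{-s/(32d)}$.

Fix $s_0$ so large that, for all admissible $(j,s)$ and all $0\le l<\varepsilon s$,
$$j\ge\max(j_0,20\lceil\varepsilon s\rceil),\qquad\delta(s)\le\delta_l,\qquad2^j\ge\delta(s)^{-8},\qquad2^{-s}\le\delta(s)^2. \tag{15}$$
In the admissible terms, insert $1=\zeta^\flat_{\lceil\varepsilon s\rceil}+\sum_{0\le l<\varepsilon s}\zeta_l$.

For each $s$, apply Proposition 6 with $f_n=B_{n-s}$. The maximal function of the sum of all the $\zeta^\flat$ terms then has $L^p$ norm
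$$O\Big(\sum_{s>s_0}2^{-c\varepsilon s}\|f\|_p\Big)=O(\|f\|_p).$$

It remains to estimate $\sup_k\|W^k(x,\cdot)\|_X$, where
$$W^k=\sum_{s>s_0}\ \sum_{0\le l<\varepsilon s}W^k_{s,l},\qquad W^k_{s,l}=\sum_{j>s/(4d)}2^{-j\lambda}T_j^k[\zeta_l]B_{j-k-s}.$$

### 6.2. The case $1<p<2$

If the $G_j$ have spectra in $2^j\Lambda$, then the Littlewood–Paley inequality and $2\le q<\infty$ give
$$\Big\|\sum_jG_j\Big\|_{L^q(\mathbb R)}^2\lesssim\sum_j\|G_j\|_{L^q(\mathbb R)}^2 .$$
Apply this in $t$ for each $x$ and $k$, and put $n=j-k$. We obtain
$$\sup_k\|W_{s,l}^k(x,\cdot)\|_{L^q(\mathbb R)}^2\lesssim\sum_n\ \sup_{j>s/(4d)}\big\|2^{-j\lambda}T_j^{j-n}[\zeta_l]B_{n-s}(x,\cdot)\big\|_{L^q(\mathbb R)}^2 .$$

By scaling, the $n$-th term is at most $\big(U[B_{n-s}(2^n\cdot)](2^{-n}x)\big)^2$. Here $U$ is the operator of Proposition 8 with $\delta=\delta(s)$. The hypotheses of that proposition hold by (14) and (15). Therefore
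$$\Big\|\sup_k\|W_{s,l}^k\|_X\Big\|_2^2\lesssim2^{Cl}\delta(s)^c\sum_n\|B_{n-s}\|_p^p\lesssim2^{C\varepsilon s-cs/(32d)}\|f\|_p^p .$$

The constants $C$ and $c$ do not depend on $\varepsilon$. Choose $\varepsilon$ with $C\varepsilon\le c/(64d)$. Summing the $L^2$ norms over $l<\varepsilon s$ and $s>s_0$ gives
$$\Big\|\sup_k\|W^k\|_X\Big\|_2^2\lesssim\|f\|_p^p.$$
Chebyshev's inequality completes this case.

### 6.3. The case $p=1$

Take $\varepsilon=1/(100d)$. Put $\Xi=\sum_l\Xi_l$ and
$$\mathcal G_s(x)=\sum_{n\in\mathbb Z}\int\Xi(y)|B_{n-s}(x-2^ny)|\,dy .$$
By (9) and (14), $\|\mathcal G_s\|_1\lesssim\|f\|_1$. We prove the pointwise bound
$$\sup_k\|W^k(x,\cdot)\|_X\lesssim1+\sum_{s>s_0}\big(2^{-s}\mathcal G_s(x)\big)^{1/2}. \tag{16}$$
The sum on the right has $L^2$ norm $O(\|f\|_1^{1/2})$. So (16) and Chebyshev's inequality will finish the proof.

Fix $x$ and $k$. By (3),
$$W^k(x,t)=\int e^{2\pi irt}\mu(r)\,dr,\qquad|\mu|\lesssim\sum_{j,s}\mu_{j,s}.$$
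Here and below all pairs $(j,s)$ are admissible, and
$$\mu_{j,s}(r)=2^{-j}1_\Lambda(2^{-j}r)\sum_{0\le l<\varepsilon s}\int|w_j[\zeta_l](y,2^{-j}r)|\,|B_{j-k-s}(x-2^{j-k}y)|\,dy .$$
By (15) and the definition of $\Xi_l$,
$$\sum_j\|\mu_{j,s}\|_1\le\mathcal G_s(x). \tag{17}$$

**A mass bound.** For every $j$ and every interval $J$ of length $h\ge1$, we claim that
$$\int_J\ \sum_{s:\,2^{j-s}\le h}\mu_{j,s}(r)\,dr\lesssim\min(1,2^{-j}h). \tag{18}$$

Fix $l$. Let $\tilde b(y)=\sum_s|B_{j-k-s}(x-2^{j-k}y)|$, summed over those $s$ in (18) with $l<\varepsilon s$. We may assume that there is such an $s$.

Put $h'=\min(2^{-j}h,\delta_l^2)$. By (15), we have $2^j\ge\delta_l^{-8}$ and $2^{-j}\le h'$. Also $2^{-s}\le h'$ for every $s$ in the sum, so $[\tilde b]_{h'}\lesssim1$ by (14).

Now apply (10) with the scale $h'$ and the interval $2^{-j}J$. The contribution of $l$ is $O(2^{-l/2}\min(1,2^{-j}h))$. Summing over $l$ proves (18).

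**Mean oscillation.** Let $I'\subset I$ be an interval, and fix $t_0\in I'$. Put $h=3/|I'|\ge1$ and $J_m=[mh,(m+1)h]$.

Choose a Schwartz function $\Theta\ge1_{[-3,3]}$ with spectrum in $[-1,1]$. Majorize $1_{I'}(t)$ by $\Theta(h(t-t_0))$ and expand the square. For every $\beta\in L^1(\mathbb R)$ this gives
$$\frac1{|I'|}\int_{I'}\Big|\int e^{2\pi irt}\beta(r)\,dr\Big|^2dt\lesssim\iint_{|r-r'|\le h}|\beta(r)\beta(r')|\,dr\,dr'\lesssim\sum_m\Big(\int_{J_m}|\beta|\Big)^2 .$$
Apply this to $\beta=\mu1_{|r|\ge h}$, and put $c_{I'}=\int_{|r|<h}e^{2\pi irt_0}\mu(r)\,dr$. We obtain
$$\frac1{|I'|}\int_{I'}|W^k(x,t)-c_{I'}|\,dt\lesssim\frac1h\int_{|r|<h}|r||\mu(r)|\,dr+\Big(\sum_{m\ne0,-1}\Big(\int_{J_m}|\mu|\Big)^2\Big)^{1/2}. \tag{19}$$

For $m\ne0,-1$, the interval $J_m$ meets $2^j\Lambda$ only for the $O(1)$ values of $j$ with $2^j\approx|m|h$. We split the majorant of $|\mu|$ into two parts.

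*Terms with $2^{j-s}\le h$.* By (18), their contribution to the right side of (19) is
$$\lesssim\sum_{2^j\le2h}\frac{2^j}h+\Big(\sum_{m\ne0}m^{-2}\Big)^{1/2}\lesssim1 .$$

*Terms with $2^{j-s}>h$.* These vanish on $|r|<h$. Enlarge $J_m$ to an interval of length $2^{j-s}$ and apply (18). This gives $\int_{J_m}\mu_{j,s}\lesssim2^{-s}$. Together with (17), it yields for each $s$
$$\sum_{m\ne0,-1}\Big(\int_{J_m}\sum_{j:\,2^{j-s}>h}\mu_{j,s}\Big)^2\lesssim2^{-s}\sum_j\|\mu_{j,s}\|_1\le2^{-s}\mathcal G_s(x).$$

By the triangle inequality in $\ell^2$, the right side of (19) is bounded by the right side of (16), uniformly in $I'$ and $k$. This controls $\operatorname{osc}_{I'}W^k(x,\cdot)$.

For $I'=I$ we have $h=1$ and $c_I=0$, because $\mu$ vanishes on $(-1,1)$. So the $L^1(I)$ norm obeys the same bound, and (16) follows.

This proves Proposition 3, and with it Theorems 1 and 2. ∎
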